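# COMPLETENESS OF RELATIONS FOR NONCOMMUTATIVE MODULAR SYMBOLS WITH ONE CUSP FORM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all motivic relations among the iterated integrals of one cusp form of level one and arbitrarily many Eisenstein series of weight two for $\Gamma(2)$, over the field generated by mixed Tate periods and classical modular periods. They are the Eichler–Shimura relations, a noncommutative version of Haberland's quadratic relations, and one further family produced by the Hecke correspondence at 2. Equivalently, the relevant motivic Galois group acts transitively on the solutions of these equations. The result holds in all lengths, for every weight with at least three eigenforms.

## §0. Introduction and summary

**0.1. Multiple zeta values.** Iterated integrals of the weight two Eisenstein series for $\Gamma(2)$ are multiple polylogarithms. Their values between cusps form Drinfeld's associator. For these numbers the problem of completeness of relations is now solved at the motivic level. By Brown's theorem [Br1] and the recent proof of the Deligne–Drinfeld conjecture ([OA], [Wi]), the associator equations account for all motivic relations.

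**0.2. Cusp forms.** In [Ma2], Manin admitted cusp forms as integrands. He established shuffle relations and iterated Eichler–Shimura relations. He left open what takes the place of the harmonic shuffle relations, of the pentagon, and above all of the Hecke relations behind his periods theorem [Ma1]. The last problem is singled out in [Ma3], 3.3.

Two later developments are closest to this paper.

(a) Brown [Br2] set up the Galois theory of these integrals and found the quadratic "transference" relations. He proved that the Galois elements attached to $\zeta(2n+1)$ and to noncritical values $L(f,n)$ generate a free Lie algebra. He also predicted further elements attached to Rankin–Selberg convolutions.

(b) Hain [Ha] made Hecke correspondences act on conjugation invariant iterated integrals. He asked whether Hecke and Adams operators cut out the corresponding Mumford–Tate group.

These results bound the Galois group from below and from above. As far as I know, the bounds have not been made to meet for any family of integrals of unbounded length containing a cusp form.

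**0.3. The result.** Here this is done for the series
$$
r_f=\int_0^{i\infty} f(z)\,(ze_1+e_2)^{k-2}\otimes L(z)\,dz ,\tag{0.1}
$$
where $f$ is a cusp form of weight $k$ for $SL_2(\mathbf Z)$ and $L$ is the generating series of multiple polylogarithms. The constant term of $r_f$ is the period polynomial of $f$. The terms of degree $n$ are Manin's integrals of length $n+1$.

I write down three families of equations, (1.2), (1.4) and (1.5), satisfied by the $r_f$. Theorem 1.6 says that for $k=36$ and all even $k\ge 40$, **every solution of these equations with the correct constant term is a motivic Galois conjugate of (0.1)**, to any finite order.

This answers Manin's three questions for integrals with one cusp form. Beyond length one, Hecke correspondences contribute exactly the family (1.5). No pentagon or harmonic relation remains to be found. If Grothendieck's period conjecture holds, the theorem describes all algebraic relations among the numbers themselves.

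The theorem does not solve the whole problem. It says nothing about words containing two or more cusp forms, or about the remaining small weights, which include that of $\Delta$.

**0.4. Summary of the paper.** The relations and the theorem are stated in §1. In §2 the linearized problem is expressed through paths in a graph with three vertices, and the relevant algebra of paths is shown to be generated in degree one.

In §3 I show that the Galois group supplies all the required generators. They are forms of the extension classes of Beilinson [Be] and Flach [Fl]; see [BC] and [KLZ] for higher weight. Beilinson's idea of detecting such classes by a Rankin–Selberg integral treats pairs of distinct eigenforms. Its connection with the Hodge theory of fundamental groups appears in [Go]. For a pair of equal eigenforms we use Flach's idea of computing ramification instead.

The theorem is proved in §4. In §5 we count the independent integrals and determine the Rankin–Selberg extensions between level one forms that occur.

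## §1. Three families of relations

**1.1. Setup.** Put $\Gamma=PSL_2(\mathbf Z)$, let $\Gamma_2$ be the image of $\Gamma(2)$, and put $\mathfrak S=\Gamma/\Gamma_2\cong S_3$. The modular curve $X$ of $\Gamma_2$ is $\mathbf P^1$ with three cusps $0,1,\infty$ removed. We use the matrices
$$
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\tau=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\quad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
W=\frac1{\sqrt2}\begin{pmatrix}0&-1\\2&0\end{pmatrix}.
$$

Let
$$A=\mathbf C\langle\langle x_0,x_1,x_\infty\rangle\rangle/(x_0+x_1+x_\infty).$$
Denote by $I$ its augmentation ideal, by $A_n$ its part of degree $n$, and by $*$ the anti-involution with $x_c^*=-x_c$. The group $\mathfrak S$ acts on $A$ by $\gamma(x_c)=x_{\gamma c}$.

Let $\Omega$ be the logarithmic form on $X$ with residue $x_c$ at each cusp $c$. Let $L$ be the solution of $dL=L\Omega$ on the upper half-plane which is asymptotic to $(16e^{\pi iz})^{x_\infty}$ at $i\infty$. (Words are written in the order opposite to that of [Ma2].) Since $\gamma^*\Omega=\gamma(\Omega)$, we have
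$$
L(\gamma z)=C_\gamma\,\gamma(L(z)),\qquad \gamma\in\Gamma .\tag{1.1}
$$
The constants $C_\gamma$ are group-like, so $C_\gamma^*C_\gamma=1$. Their coefficients are polynomials in $\pi i$ and multiple zeta values. Formula (1.1) shows that $a\mapsto C_\gamma\gamma(a)$ is an action of $\Gamma$ on $A$.

Fix an even $k\ge 12$ and put $V=\mathrm{Sym}^{k-2}\mathbf C^2$, with its invariant form $(\ ,\ )$. We let $\Gamma$ act on $V\otimes A$ through the action just defined. For a modular form $f$ of weight $k$, put $\omega_f=f(z)(ze_1+e_2)^{k-2}dz$.

Denote by $S_k$ the space of cusp forms for $\Gamma$. For $f\in S_k$, the form $\omega_f\otimes L$ is $\Gamma$-equivariant and decreases rapidly at the cusps. By the shuffle relations, an iterated integral with $f(z)z^jdz$, $0\le j\le k-2$, in any one position and components of $\Omega$ elsewhere is a linear combination of coefficients of (0.1), with multiple zeta values as multipliers.

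**1.2. Eichler–Shimura relations.** Let $N$ be the space of $\Gamma_2$-equivariant modular symbols with values in $V\otimes A$. Define $N_n$ in the same way with $A/I^{n+1}$. By [AS], Proposition 4.2,
$$N_n=H^1_c(X,V\otimes A/I^{n+1}).$$
These are right $A$-modules with a semilinear action of $\mathfrak S$. Put $H=N_0$.

A symbol $\Phi\in N^{\mathfrak S}$ is determined by $r=\Phi(0,i\infty)$. The elements $r$ that occur are the solutions of
$$
(1+\sigma)r=0,\qquad (1+\tau+\tau^2)r=0.\tag{1.2}
$$
The series $r_f$ corresponds to the symbol $\Phi_f(\alpha,\beta)=\int_\alpha^\beta\omega_f\otimes L$.

**1.3. Haberland relations.** The $A$-valued pairing $\langle v\otimes a,v'\otimes a'\rangle=(v,v')\,a^*a'$ is $\Gamma_2$-invariant. It therefore defines a skew-Hermitian cup product $N\times N\to A$.

The ideal triangle $(0,\infty,1)$ and its image under $\sigma$ triangulate $X$. With a suitable orientation,
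$$
\langle\Phi,\Psi\rangle=\frac12\sum\big(\langle\Phi(e),\Psi(e')\rangle-\langle\Phi(e'),\Psi(e)\rangle\big).\tag{1.3}
$$
The sum is over the two triangles, and $e,e'$ are consecutive sides of a triangle.

The product of two holomorphic 1-forms is zero. Hence $\langle\Phi_f,\Phi_g\rangle=0$, that is,
$$
(1+\sigma)\big(\langle r_f,\tau r_g\rangle-\langle\tau r_f,r_g\rangle\big)=0 .\tag{1.4}
$$
The outer $\sigma$ simply permutes the $x_c$. The constant term of (1.4) is Haberland's relation [Hab]. The higher terms are of the kind called transference in [Br2].

**1.4. Hecke relations.** Put $u_2=2^6\Delta(2z)/\Delta(z)$, and choose $\log u_2$ real on the imaginary axis. Then $\log u_2(Wz)=-\log u_2(z)$. Define a homomorphism
$$\chi:A\to\mathbf C[[s]],\qquad \chi(x_\infty)=2s,\quad\chi(x_0)=\chi(x_1)=-s.$$
Then $\chi(L)=(4u_2)^s$. The map $\chi$ sends $N^T$ to the space of $\Gamma_0(2)$-symbols with values in $V[[s]]$, twisted by the multiplier of $u_2^s$. This space has the involution
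$$
(W\Psi)(\alpha,\beta)=W^{-1}\Psi(W\alpha,W\beta)\big|_{s\mapsto -s}.
$$

Up to a constant factor, $W\chi\Phi_g$ is the symbol of the holomorphic form $\omega_{g|W}\,u_2^s$. Consequently
$$
\langle\chi\Phi_f,\,W\chi\Phi_g\rangle=0 .\tag{1.5}
$$
By (1.3) and continued fractions, this is an explicit quadratic equation in $r_f$ and $r_g$.

**1.5. The Galois group.** Let $G$ be the Galois group of Nori motives over $\overline{\mathbf Q}$ for the Betti realization, with scalars extended to $\mathbf C$; see [HMS]. Let $\mathfrak g$ be its Lie algebra.

We use motivic local systems and the six operations on them. These operations commute with the Betti, $\ell$-adic and Hodge realizations ([IM], [Te], [Tu]).

Call a motive *mixed Tate* if it is an iterated extension of motives $\mathbf Q(j)$. Call a motivic local system *mixed Tate* if its fibres are.

The local system $V$ is motivic of weight $k-2$. The map $\gamma\mapsto C_\gamma$ identifies $A/I^{n+1}$ with a truncated group algebra of $\Gamma_2$. This algebra underlies a mixed Tate local system, by Beilinson's construction with one variable endpoint ([DG], Proposition 3.4; see also [Ja]). Hence $G$ acts on all $N_n$.

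Denote by $U\subset G$ the normal subgroup acting trivially on $H$ and on all mixed Tate motives. Let $\mathfrak u$ be its Lie algebra.

**1.5.1. Lemma.** *The action of $U$ on $N$ is $A$-linear, preserves the cup product, and commutes with $\mathfrak S$, $\chi$ and $W$.*

**Proof.** Let $\mathcal L,\mathcal L'$ be mixed Tate local systems on a modular curve. The motive $H^0(\mathcal L^\vee\otimes\mathcal L')$ embeds into a fibre, so $U$ acts trivially on it. The evaluation map
$$H^0(\mathcal L^\vee\otimes\mathcal L')\otimes H^1_c(V\otimes\mathcal L)\to H^1_c(V\otimes\mathcal L')$$
is motivic. Thus *every* map of complex local systems $\mathcal L\to\mathcal L'$ induces a $U$-equivariant map on cohomology.

Right multiplication by $A$, the action of $\mathfrak S$, and the maps $\chi$ and $W$ are composites of such maps with maps induced by finite étale morphisms and isogenies. For $\Gamma_0(2)$, which has torsion, one adds an auxiliary level and takes invariants.

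Finally, the cup product factors through the mixed Tate motive $H^2_c(\mathcal L\otimes\mathcal L)$. $\square$

Let $Z_n$ be the set of linear maps $S_k\to V\otimes A/I^{n+1}$ which satisfy (1.2), (1.4) and (1.5) up to degree $n$, and whose constant term is the period polynomial map. We view them as maps $S_k\to N_n^{\mathfrak S}$. By the Lemma, $U$ acts on $Z_n$.

**1.6. Theorem.** *Assume that $\dim S_k\ge3$, that is, $k=36$ or $k\ge40$. Then $U$ acts transitively on $Z_n$ for every $n$.*

**1.6.1. Meaning of the theorem.** Let $\mathbf K$ be the field generated over $\overline{\mathbf Q}$ by the periods of $H$ and of all mixed Tate motives. Let $f$ run over the normalized eigenforms. Up to linear changes of coordinates over $\mathbf K$, the coefficients of $r_f$ are periods of the motives $N_n$.

Motivic periods are functions on a $G$-torsor. Fixing the generators of $\mathbf K$ cuts out a $U$-orbit in this torsor. So a polynomial relation over $\mathbf K$ among the coefficients of the $r_f$ is motivic exactly when it holds on their $U$-orbit.

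By the theorem and the Nullstellensatz, the ideal of motivic relations is the radical of the ideal generated by (1.2), (1.4), (1.5) and the equations fixing the constant terms.

From now on we assume $\dim S_k\ge3$.

## §2. The graded module and its path algebra

**2.1. Eigenforms.** Conjugation by $z\mapsto2z$ identifies $\Gamma(2)$ with $\Gamma_0(4)$. The Hecke operators at odd primes give a decomposition
$$H=\bigoplus_\pi M_\pi\otimes P_\pi .$$
For a cuspidal system of eigenvalues $\pi$, the space $M_\pi$ is its motive of rank two, and $P_\pi$ is the corresponding space of cusp forms for $\Gamma(2)$. For the unique Eisenstein system, $M_\pi=\mathbf Q(0)$, and $P_\pi$ has a basis $\varepsilon_0,\varepsilon_1,\varepsilon_\infty$ of boundary symbols.

The group $\mathfrak S$ acts on $P_\pi$, and $W$ acts on $P_\pi^T$. Denote by $1$, $1'$ and $2$ the trivial, sign and two-dimensional representations of $\mathfrak S$. Counting the vectors fixed by $\Gamma$ and by $T$ gives the following list.

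| type of $\pi$ | $P_\pi$ | eigenvalues of $W$ on $P_\pi^T$ |
|---|---|---|
| I (level one), or Eisenstein | $1\oplus2$ | $+1,\ -1$ |
| II$^\pm$ (level two) | $2$ | $\pm1$ |
| IV (level four) | $1'$ | none |

In the first row, a $\Gamma$-invariant vector $F\ne0$ and its image $WF$ form a basis of $P^T_\pi$. For type I, $WF$ is proportional to $F(2z)$. In the Eisenstein case, $F=\varepsilon_0+\varepsilon_1+\varepsilon_\infty$, and $W$ exchanges $\varepsilon_\infty$ and $\varepsilon_0+\varepsilon_1$ with factors $2^{\pm(k-2)/2}$.

*All types occur.* Forms of type IV are the products of $\eta^{12}$ with level one forms of weight $k-6$.

The new space of level two has dimension $\lfloor k/4\rfloor-1-2\dim S_k\ge2$. The ring of forms for $\Gamma_0(2)$ is freely generated by two forms of weights 2 and 4, both with $W=-1$. Its cuspidal ideal is generated by $(\eta(z)\eta(2z))^8$, which has $W=1$. The signs of the monomials of a given weight therefore alternate, so the trace of $W$ on cusp forms is $0$ or $\pm1$. The old space contributes $0$. Hence both II$^+$ and II$^-$ occur.

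**2.2. Leading terms.** Since $H^0_c(X,V)=H^2_c(X,V)=0$, we have
$$\mathrm{gr}_I\,N=\bigoplus_n H\otimes A_n.$$
The group $\mathfrak S$ acts diagonally, and the cup product becomes $\langle h\otimes a,h'\otimes a'\rangle=\langle h,h'\rangle a^*a'$. It is nondegenerate on the cuspidal part, where we denote adjoints by $*$.

An element $\xi\in\mathfrak u$ with $\xi N\subset NI^n$ has a leading term in $\mathrm{Hom}(H,H\otimes A_n)$. We regard it as an $A$-linear operator of degree $n$ on $\mathrm{gr}\,N$. Let $\mathfrak k_n$ be the space of these leading terms. Then $[\mathfrak k_i,\mathfrak k_j]\subset\mathfrak k_{i+j}$.

An element $w\in\mathrm{Hom}_{\mathfrak S}(P_\pi,P_{\pi'}\otimes A_n)$ gives, after applying $\chi$ and dropping $s^n$, a map $\chi(w):P_\pi^T\to P_{\pi'}^T$. Put
$$
Q_n(\pi,\pi')=\{\,w\ :\ \chi(w)W=(-1)^nW\chi(w)\,\}.\tag{2.1}
$$
By Lemma 1.5.1, elements of $\mathfrak k_n$ are skew for the cup product, and their blocks lie in $\mathrm{Hom}(M_\pi,M_{\pi'})\otimes Q_n(\pi,\pi')$.

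**2.3. Paths.** We have $A_1\cong2$ and
$$1\otimes A_1\cong 1'\otimes A_1\cong2,\qquad 2\otimes A_1\cong1\oplus1'\oplus2 .$$
Consider the graph with vertices $1,2,1'$, with edges joining $2$ to $1$ and to $1'$, and with a loop at $2$. Call the constituents of $P_\pi$ the *vertices of $\pi$*.

The space $\mathrm{Hom}_{\mathfrak S}(P_\pi,P_{\pi'}\otimes A_n)$ has a basis of paths $[v_0,\dots,v_n]$ from a vertex of $\pi$ to a vertex of $\pi'$. Composition of operators, written from right to left, is concatenation of paths.

The map $\chi$ kills all paths meeting $1'$, because $1'$ has no $T$-invariants. It is nonzero on $[1,2]$, $[2,1]$ and $[2,2]$, because the invariant quadratic and cubic forms of $S_3$ do not vanish at $(2,-1,-1)$.

Fix bases of the lines $1^T$ and $2^T$, and normalize these three arrows so that $\chi=1$ on each. Then $\ker\chi$ is spanned by the paths meeting $1'$ and by the products $q\,\zeta\,p$, where $p,q$ are paths and
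$$\zeta=[2,1,2]-[2,2,2].$$

**2.3.1. Lemma.** *Let $\pi$ be cuspidal, $\pi'$ arbitrary, and $n\ge1$.*

*(i) If $\pi$ has type I, then every combination of paths of length $n$ from $1$ to vertices of $\pi'$ is the restriction to $1\subset P_\pi$ of an element of $Q_n(\pi,\pi')$.*

*(ii) $Q_1(\pi,\pi')$ is zero if $\pi,\pi'$ both have type II$^+$, both II$^-$, or both IV. Otherwise it is one-dimensional.*

*(iii) Let $\rho$ have type I, and let neither $\pi$ nor $\pi'$ have type IV. Then a generator of $Q_1(\rho,\pi')$ involves $[1,2]$, and a generator of $Q_1(\pi,\rho)$ involves $[2,1]$.*

**Proof.** (i) Since $F,WF$ is a basis, there is a unique map $P_\pi^T\to P_{\pi'}^T$ which satisfies the condition in (2.1) and has a prescribed value at $F$. Its restriction to $2^T$ can be realized by paths starting at $2$. Add these to the given combination.

(ii) If type IV is involved, condition (2.1) is empty, and we just count arrows. Otherwise $\chi$ is injective in degree one. If $\pi$ has type I, the argument of (i) identifies $Q_1$ with $\mathbf C\,[1,2]$. If $\pi$ has type II$^\pm$, then $Q_1$ is the $\mp$ eigenspace of $W$ on $P_{\pi'}^T$.

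(iii) The first assertion was just seen. For the second, the image of $\chi$ of the generator is a nonzero $W$-stable subspace of $P_\rho^T$. It cannot be $2^T$, since the orthogonal complement $\mathbf CF$ of this line for the Petersson product is not $W$-stable. $\square$

A *chain* is a sequence $\pi_0,\dots,\pi_n$ in which consecutive terms are distinct and only the last term may be Eisenstein. Its *product* is the composite of generators of the spaces $Q_1(\pi_{i-1},\pi_i)$.

Fix systems $\rho_+,\rho_-,\rho_4,\rho_1$ of types II$^+$, II$^-$, IV and I respectively.

**2.4. Proposition.** *Let $\pi$ be cuspidal, and let $\pi,\pi'\neq\rho_1$. For $n\ge2$, the space $Q_n(\pi,\pi')$ is spanned by the products of chains from $\pi$ to $\pi'$ whose interior terms lie in $\{\rho_+,\rho_-,\rho_4,\rho_1\}$.*

*For $n=2$, the chain through $\rho_1$ is not needed modulo $\mathbf C\zeta$.*

**Proof.** By 2.3.1(ii), the spanning assertion also holds for $n=1$ when one end is $\rho_\pm$ or $\rho_4$. By induction on $n$, it therefore holds for every element which factors through one of these three systems, with both factors of positive degree and satisfying (2.1).

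We use the following observation.

$(\ast)$ A path $p$ of positive length from a vertex of $\pi$ to $2$ is a sum $p_++p_-$ with $p_\pm\in Q(\pi,\rho_\pm)$. Likewise, a path $q$ of positive length from $2$ to a vertex of $\pi'$ is a sum of elements $q_\pm\in Q(\rho_\pm,\pi')$.

To see this, split $\chi(p)$ into its two $W$-eigencomponents. Each is $\chi$ of a combination of paths, and the remainder lies in $\ker\chi$, which satisfies (2.1) for either sign. The same argument applies to $q$.

A path with an interior vertex $1'$ factors through $\rho_4$. A path ending at $1'$ has the form $[2,1']\,p$, and by $(\ast)$ it is a sum of elements factoring through $\rho_\pm$. Paths starting at $1'$ are treated symmetrically. So we may assume that neither end has type IV, and consider only paths avoiding $1'$.

Take the chains whose interior terms alternate between $\rho_+$ and $\rho_-$. Under $\chi$, their products give the maps from the $\epsilon$-eigenline of $P^T_\pi$ to the $(-1)^n\epsilon$-eigenline of $P^T_{\pi'}$, for $\epsilon=\pm1$. These span $\chi(Q_n)$.

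It remains to obtain the elements $q\zeta p$. If $p$ has positive length, write $q\zeta p=(q\zeta)p_++(q\zeta)p_-$ and note that $\chi(q\zeta)=0$. If $q$ has positive length, split $q$ instead.

Only $\zeta$ itself is left, with $n=2$. By 2.3.1(iii), the product of the chain $\pi,\rho_1,\pi'$ involves $[2,1,2]$. The products of chains through $\rho_\pm$ do not. Subtracting a combination of the latter so as to land in $\ker\chi$, we get a nonzero multiple of $\zeta$. $\square$

## §3. Galois elements of degree one

**3.1. Separation of eigenforms.** The Lie algebra of an $\ell$-adic monodromy group is contained in the image of $\mathfrak g$, once an embedding $\overline{\mathbf Q}_\ell\subset\mathbf C$ is chosen.

A twist of one of our newforms by a nontrivial quadratic character has level not dividing 4 ([AL], §3). Hence none of them has complex multiplication, and no two are twists of each other.

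By Ribet [Ri], §4, the derived monodromy algebra maps onto each $\mathfrak{sl}(M_\pi)$. Suppose that its image in $\mathfrak{sl}(M_\pi)\oplus\mathfrak{sl}(M_{\pi'})$ were the graph of an isomorphism. This graph would be Galois stable, so the two projective representations would agree, and $\pi'$ would be a quadratic twist of $\pi$. By Goursat's lemma, the image of $\mathfrak g$ in $\mathrm{End}\,H$ therefore contains
$$\mathfrak s=\bigoplus_{\pi\ \mathrm{cuspidal}}\mathfrak{sl}(M_\pi).$$

Lift $\mathfrak s$ to $\mathfrak g$ by a Levi decomposition [HM]. Being semisimple, it acts trivially on all mixed Tate motives. It preserves each $\mathfrak k_n$. We obtain the following principle.

**3.1.1.** *Let $\xi'$ be an $\mathfrak s$-isotypic component of nontrivial type of some $\xi\in\mathfrak g$. Then $\xi'$ kills all mixed Tate motives. If it also kills $H$, it belongs to $\mathfrak u$.*

**3.2. The real regulator.** Every real mixed Hodge structure carries Deligne's real operator $\delta$ ([CKS], Proposition 2.20). It has only components of types $(p,q)$ with $p,q\le-1$, and $e^{-i\delta}$ moves the Hodge filtration to a split one. It is functorial and is a derivation of tensor products, so it defines an element of $\mathfrak g$.

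Since $H$ is a sum of pure motives, $\delta$ kills $H$. Its action on $N_1$ is therefore a map $\delta_1:H\to H\otimes A_1$.

A unit $u$ on $X$ defines the linear form $x_c\mapsto\mathrm{ord}_c\,u$ on $A_1$. Let $\delta_u:H\to H$ be the corresponding component of $\delta_1$.

**3.2.1. Lemma.** *Let $f$ be a cusp form and $g$ a modular form, both of weight $k$ for $\Gamma(2)$. For the pairing between $H$ and $H^1(X,V)$, we have, up to a nonzero constant,*
$$
\langle\delta_u\omega_f,\overline{\omega_g}\rangle=\int_X f\,\bar g\,\log|u|\;y^{k-2}dx\,dy .\tag{3.1}
$$

**Proof.** Let $0\to\mathbf Q(1)\to\mathcal K_u\to\mathbf Q\to0$ be the Kummer variation of $u$. Normalizing $u$ to be 1 at the base point, we see that $\delta_u$ is the action of $\delta$ on the extension
$$
0\to H(1)\to H^1_c(X,V\otimes\mathcal K_u)\to H\to0.\tag{3.2}
$$
This normalization of $u$ is understood in (3.1).

In a real flat basis, $F^0\mathcal K_u$ is spanned by $\kappa=(1,\log u/2\pi i)$. The forms $\omega_f\otimes\kappa$ and $\omega_g\otimes\kappa$ define classes in $F^{k-1}H^1_c$ and $F^{k-1}H^1$ respectively [SZ].

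The determinant $\mathcal K_u\otimes\mathcal K_u\to\mathbf Q(1)$ gives a pairing of these two cohomology groups into $\mathbf Q(2-k)$. Since $\det(\kappa,\bar\kappa)$ is a nonzero multiple of $\log|u|$, the pairing of $\omega_f\otimes\kappa$ with $\overline{\omega_g\otimes\kappa}$ is the right hand side of (3.1), up to a nonzero constant.

Write the two classes as $e^{i\delta}\varphi$ and $e^{i\delta}\psi$, with $\varphi,\psi$ in $F^{k-1}$ of the split structures. The operator $\delta$ is skew, and $\delta^2=0$ on (3.2). So the same pairing equals
$$\langle\varphi,\bar\psi\rangle+2i\langle\delta\varphi,\bar\psi\rangle .$$
The class $\varphi$ has type $(k-1,0)$, while $\bar\psi$ has types $(0,k-1)$ and $(k-1,k-1)$. These cannot add up to $(k-2,k-2)$, so the first term vanishes. The second is $2i$ times the left hand side of (3.1). $\square$

We also need an auxiliary fact about eigenvalues. I make no claim of novelty for it, and include the short proof.

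**3.3. Lemma.** *The eigenvalues of $T_2$ on $S_k$ are pairwise distinct. None of them has square $2^{k+1}$.*

**Proof.** By [Se], the eigenvalues $\lambda(p)$ of a level one eigenform satisfy $\lambda(p)\equiv1+p$ modulo primes above $\ell$, for $\ell=2,3$ and $p\ne\ell$. The case $\ell=3$, $p=2$ gives the second assertion.

The case $\ell=2$ shows that the 2-adic representation of the form factors through the Galois group of the maximal 2-extension of $\mathbf Q$ unramified outside $2$ and $\infty$. The Frattini quotient of this group is $\mathrm{Gal}(\mathbf Q(\mu_8)/\mathbf Q)$, and $\mathbf Q(\mu_8)$ is totally ramified at 2. So a decomposition group at 2 maps onto the whole group.

Hence the local representation at 2 is irreducible and determines the form. It is crystalline, with Frobenius polynomial $t^2-\lambda(2)t+2^{k-1}$ [Sa].

If the line $\mathrm{Fil}^{k-1}$ in its filtered module were Frobenius stable, weak admissibility would force its slope to be $k-1$, and the representation would be reducible. So this line is spanned by a cyclic vector for Frobenius. The filtered module is therefore determined by $k$ and $\lambda(2)$. $\square$

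Let $\pi\ne\pi'$ with $\pi$ cuspidal, and let $b\in\mathrm{Hom}(M_\pi,M_{\pi'})\otimes Q_n(\pi,\pi')$. Put $E(b)=b-b^*$ if $\pi'$ is cuspidal, and $E(b)=b$ if $\pi'$ is Eisenstein.

**3.4. Proposition.** *All elements $E(b)$ of degree one belong to $\mathfrak k_1$.*

**Proof.** Assume $Q_1(\pi,\pi')\neq0$. Take the component of $\delta$ of $\mathfrak s$-type $\mathrm{Hom}(M_\pi,M_{\pi'})$. By 3.1.1 it belongs to $\mathfrak u$.

Its leading term is $E(b_0)$, where $b_0$ is the block of $\delta_1$ from $\pi$ to $\pi'$. For cuspidal $\pi'$, this follows from skewness. For Eisenstein $\pi'$, the opposite block vanishes because $\delta$ lowers weights.

The $\mathfrak s$-module $\mathrm{Hom}(M_\pi,M_{\pi'})\otimes Q_1(\pi,\pi')$ is irreducible. So it suffices to prove $b_0\ne0$. We do this by finding $u$, and forms $f,g$ belonging to $\pi,\pi'$, for which (3.1) is nonzero.

*Unfolding.* Write $f=\sum a_ne^{\pi inz}$ and $g=\sum b_ne^{\pi inz}$. Let $R(f,g)$ be the value at $t=k$ of the analytic continuation of $\sum_{n\ge1} a_n\bar b_nn^{-t}$.

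By Kronecker's limit formula, $\log|u|$ is, up to an additive constant, a nonzero multiple of $\sum_c\mathrm{ord}_c(u)\,\mathcal E_c(z,1)$. Here $\mathcal E_c$ is the real analytic Eisenstein series at $c$, and the poles cancel in the sum. The additive constant does not affect (3.1), since $f$ and $g$ are orthogonal. Unfolding shows that (3.1) is a nonzero multiple of
$$
\sum_c\mathrm{ord}_c(u)\,R(f|\gamma_c,\,g|\gamma_c),\qquad\gamma_c\in\Gamma,\quad\gamma_c\infty=c .\tag{3.3}
$$
In particular, $b_0=0$ would force $R$ to be $\Gamma$-invariant.

If $f,g$ are forms for $\Gamma_0(2)$ and $u=u_2$, the same calculation on $\Gamma_0(2)$ gives a nonzero multiple of
$$
R(f,g)-R(f|W,\,g|W).\tag{3.4}
$$

*The odd part.* The number $R(f,g)$ is a local factor at 2 times $L^{(2)}(\pi\times\pi',k)/\zeta^{(2)}(2)$, where the superscript means that the Euler factor at 2 is omitted.

For cuspidal $\pi'\ne\pi$, this is a value on the edge of the critical strip. It is finite and nonzero [Sh]. For Eisenstein $\pi'$, the numerator is $L^{(2)}(\pi,k)\,L^{(2)}(\pi,1)$. It is nonzero by the Euler product and the functional equation, since no reciprocal root of the Euler factor at 2 has absolute value 2.

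*The factor at 2.* By 2.3.1(ii) there are four cases.

*Case 1: exactly one system has type IV.* The two spaces of forms have no common $\mathfrak S$-constituent, so an invariant $R$ would vanish. Take $f,g$ with $T$-eigenvalue $-1$. Their Fourier coefficients are supported on odd $n$, so $R(f,g)\ne0$.

*Case 2: one system has type II, and the other has type I or is Eisenstein.* Take the newform of level two and the eigenform of level one. They lie in $2$ and $1$ respectively, so an invariant $R$ would vanish on them. But the local factor is
$$2^{-k}\prod_i(1-\alpha_i\mu\,2^{-k})^{-1}\neq0.$$
Here $\alpha_1,\alpha_2$ are the Hecke roots at 2 of the level one form, and $\mu=\pm2^{k/2-1}$.

*Case 3: the types are II$^+$ and II$^-$.* For the two newforms, (3.4) equals $2R(f,g)$, which is nonzero.

*Case 4: $\pi$ has type I, and $\pi'$ has type I or is Eisenstein.* Let $F,F'$ be the level one eigenforms, with coefficients $\lambda(n),\lambda'(n)$ and Hecke roots $\alpha_i,\alpha_j'$ at 2. Take $f=F$ and $g=F'|W$. Up to a power of 2, the local factor of (3.4) is the value at $x=2^{-k}$ of
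$$
\sum_{m\ge0}\big(\lambda(2^{m+1})\lambda'(2^m)-\lambda(2^m)\lambda'(2^{m+1})\big)x^m
=\frac{(\lambda(2)-\lambda'(2))(1+2^{k-1}x)}{\prod_{i,j}(1-\alpha_i\alpha'_jx)} .
$$
No number $\alpha_i\alpha_j'2^{-k}$ has absolute value one. Moreover $\lambda(2)\ne\lambda'(2)$, by Lemma 3.3 in the cuspidal case and by size in the Eisenstein case. $\square$

**3.5. Proposition.** *If $\pi$ has type I, then every skew element of $\mathrm{End}(M_\pi)\otimes Q_1(\pi,\pi)$ belongs to $\mathfrak k_1$.*

**Proof.** On this space, the adjoint acts by opposite signs on $\mathfrak{sl}(M_\pi)\otimes Q_1$ and on $1\otimes Q_1$. Since elements of $\mathfrak k_1$ are skew, it suffices to find a nonzero element of $\mathfrak k_1$ in the irreducible module $\mathfrak{sl}(M_\pi)\otimes Q_1$.

Fix an odd prime $\ell$. Let $\nu\in\mathfrak g$ be the $\ell$-adic monodromy operator at a place above 2. It preserves the decomposition of $H$ and kills $M_\pi\otimes P_\pi$. By 3.1.1, its component of type $\mathfrak{sl}(M_\pi)$ belongs to $\mathfrak u$.

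Consider the extension (3.2) for $u=u_2$ on $\Gamma_0(2)$, and split it $\mathfrak s$-equivariantly. Let $\nu_\pi$ be the block of $\nu$ from the $\pi$-part of the quotient to the $\pi$-part of the subspace. It is an endomorphism of
$$M_\pi\otimes P_\pi^T=p_1^*M_\pi\oplus p_2^*M_\pi,$$
where $p_1,p_2$ are the degeneracy maps. We must show that $\nu_\pi$ does not commute with $\mathfrak{sl}(M_\pi)$.

Add an auxiliary level 3. By [DR], VI.6, the fibre at 2 of the modular curve consists of two components crossing at the supersingular points. Let $O^+$ and $O^-$ be their ordinary loci, labelled so that $(p_1,p_2)$ restricts to $(\mathrm{id},\mathrm{Frobenius})$ on $O^+$.

The $q$-expansion shows that $u_2$ is $2^6$ times a unit along $O^+$. Applying $W$, we see that it is $2^{-6}$ times a unit along $O^-$. So, with $\nu$ suitably normalized, it acts on the nearby cycles of $\mathcal K_{u_2}$ on $O^\pm$ as $\pm6$ times the composite of projection to the quotient and inclusion of the subsheaf.

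Let $\mathrm{res}^\pm$ denote restriction to the cohomology of $O^\pm$ with coefficients in nearby cycles. These maps commute with inertia and, on $H^1_c(V)$, with the Hecke operators prime to 6. Since $H^0(O^\pm,V)=0$, the cohomology of the subsheaf $V(1)$ injects into that of $V\otimes\mathcal K_{u_2}$. It follows that
$$
\mathrm{res}^\pm\circ\nu_\pi=\pm6\,\mathrm{res}^\pm .\tag{3.5}
$$
Furthermore,
$$\mathrm{res}^+(p_1^*m+p_2^*m')=m+c\,\mathrm{Fr}(m'),\qquad c\neq0,$$
where $\mathrm{Fr}$ is Frobenius at 2. By symmetry, $\mathrm{res}^-\ne0$.

By (3.5), the image of $\nu_\pi-6$ is nonzero and lies in $\ker\mathrm{res}^+$, which is the graph of $-c\,\mathrm{Fr}$. Suppose that $\nu_\pi$ commutes with $\mathfrak{sl}(M_\pi)$. Then this image is a nonzero submodule, hence the whole two-dimensional graph. So $\mathrm{Fr}$ commutes with $\mathfrak{sl}(M_\pi)$ and is a scalar. This gives $\lambda(2)^2=2^{k+1}$, contradicting Lemma 3.3. $\square$

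## §4. Proof of the theorem

**4.1. Notation.** Let $B=\bigoplus B_n$ be the algebra of operators on the cuspidal part of $\mathrm{gr}\,N$ given by
$$B_n=\bigoplus_{\pi,\pi'\ \mathrm{cuspidal}}\mathrm{Hom}(M_\pi,M_{\pi'})\otimes Q_n(\pi,\pi').$$
It consists of the $\mathfrak S$-equivariant $A$-linear operators whose reduction by $\chi$ commutes with the semilinear involution $W$. Since $W$ is an isometry, $B$ is stable under $*$.

We write $\omega_f$ also for the class in $H$ of $f\in S_k$. These classes lie at the vertex $1$ of the systems of type I.

**4.2. Proposition.** *Let $n\ge1$.*

*(i) If $\pi$ has type I and $\pi'\ne\pi$, then $E(b)\in\mathfrak k_n$ for every $b\in\mathrm{Hom}(M_\pi,M_{\pi'})\otimes Q_n(\pi,\pi')$.*

*(ii) For every skew $\xi\in B_n$, some element of $\mathfrak k_n$ agrees with $\xi$ on all $\omega_f$, $f\in S_k$.*

**Proof.** For $n=1$, this is 3.4 and 3.5. Let $n\ge2$.

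Suppose that $b$ goes from $\pi$ to $\pi''$ and $b'$ from $\pi''$ to $\pi'$, with the three systems distinct. Then
$$
[E(b'),E(b)]=E(b'b).\tag{4.1}
$$
Let $w$ be the product of a chain, one of whose ends occurs in it only once. Applying (4.1) repeatedly, starting from that end, and using 3.4, we get $E(m\otimes w)\in\mathfrak k$ for all $m$.

(i) Since $\dim S_k\ge3$, we can choose $\rho_1\ne\pi,\pi'$. In the chains supplied by Proposition 2.4, the system $\pi$ occurs only once. This proves (i).

(ii) Blocks not involving type I kill the $\omega_f$. The remaining off-diagonal blocks are covered by (i).

A skew diagonal block at a system $\pi$ of type I is a sum of terms $b-b^*$ with $b=m\otimes w$. By Proposition 2.4, we may assume that either $w=\zeta$, or $w$ is the product of a chain with an interior term $\rho\in\{\rho_+,\rho_-,\rho_4\}$. (For $n\ge3$ such a term exists because consecutive terms are distinct.)

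In the first case, $b$ and $b^*$ start at the vertex $2$, so they kill all $\omega_f$.

In the second case, factor $b=b_2b_1$ through $\rho$. Both $E(b_1)$ and $E(b_2)$ belong to $\mathfrak k$. Their bracket is $b-b^*$ plus a diagonal block at $\rho$, and this last block kills all $\omega_f$. $\square$

**4.3. Proposition.** *Let $n\ge1$, and let $f\mapsto y_f$ be a linear map $S_k\to(H\otimes A_n)^{\mathfrak S}$ such that*
$$
\langle y_f,\omega_g\rangle+\langle\omega_f,y_g\rangle=0,\tag{4.2}
$$
$$
\langle\chi y_f,W\omega_g\rangle+\langle\omega_f,W\chi y_g\rangle=0\tag{4.3}
$$
*for all $f,g$. Then there is an element $\xi\in\mathfrak k_n$ with $\xi\omega_f=y_f$ for all $f$.*

**Proof.** The Eisenstein component of $y$ does not enter the equations. It is realized by 2.3.1(i) and 4.2(i). So assume that $y$ is cuspidal. By 4.2(ii), it suffices to find a skew $\xi\in B_n$ with $\xi\omega_f=y_f$.

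Let $e\in B_0$ be the projector onto the classes of Hodge type $(k-1,0)$ in the systems of type I, along the other Hodge and Hecke components. By 2.3.1(i), there is an element $Y=Ye\in B_n$ with $Y\omega_f=y_f$. Put
$$\theta=e^*Y+Y^*e .$$
We first modify $Y$ so that $\theta=0$.

Let $\epsilon_1,\epsilon_2$ be the projectors of $H$ onto the vertices $1$ and $2$, extended $A$-linearly. They are self-adjoint and commute with $e$. Equation (4.2) says that $\epsilon_1\theta\epsilon_1=0$.

The space $(eH)^T$ is spanned by the $\omega_f$ and the $W\omega_f$. On this space, the form $\langle\,\cdot\,,\chi(\theta)\,\cdot\,\rangle$ vanishes on the pairs $(\omega_f,\omega_g)$ by (4.2), and on the pairs $(\omega_f,W\omega_g)$ by (4.3). It vanishes on the remaining pairs by (2.1). Therefore $\chi(\theta)=0$.

Now put
$$\eta=\epsilon_1\theta\epsilon_2+\tfrac12\,\epsilon_2\theta\epsilon_2 .$$
This element lies in $\ker\chi$, hence in $B_n$. It satisfies
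$$\eta=e^*\eta e,\qquad\eta+\eta^*=\theta,\qquad\eta\,\omega_f=0 .$$
Replacing $Y$ by $Y-\eta$, we get $\theta=0$ without changing the $Y\omega_f$.

Finally, put $\xi=Y-Y^*-e^*Y$. The equality $Y^*e=-e^*Y$ gives $\xi^*=-\xi$ and $\xi e=Y$. $\square$

**4.4. End of the proof of Theorem 1.6.** The set $Z_0$ is a point. Let $n\ge1$ and $\Phi,\Phi'\in Z_n$. By induction, after applying an element of $U$, we may assume that they agree modulo $I^n$.

Their difference is then a map $y:S_k\to(H\otimes A_n)^{\mathfrak S}$. Both have constant terms $\omega_f$. Subtracting the equations (1.4) for $\Phi$ and $\Phi'$ gives (4.2). Subtracting the equations (1.5) gives (4.3).

By Proposition 4.3, there is an element $\xi\in\mathfrak u$ with $\xi N\subset NI^n$ whose leading term sends each $\omega_f$ to $y_f$. On $N_n$, the operator $\exp\xi=1+\xi$ comes from $U$, and it carries $\Phi$ to $\Phi'$. $\square$

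## §5. Consequences

**5.1. Corollary.** *Put $d=\dim S_k\ge3$. The degree $n$ coefficients of the series $r_f$ contribute*
$$
t_n=\dim Z_n-\dim Z_{n-1}=\frac{d\,(2k-2-d)}{12}\,2^n+O_k(2^{n/2})
$$
*new motivically independent quantities. The transcendence degree over $\mathbf K$ of all coefficients of degree at most $n$ is at most $t_1+\dots+t_n$. Equality holds if Grothendieck's period conjecture holds for the motives involved.*

**Proof.** The number $t_n$ is the dimension of the space of solutions of (4.2) and (4.3).

We have $\dim H=k-1$, and nontrivial elements of $\mathfrak S$ have bounded traces on $A_n$. So there are $d(k-1)2^n/6+O_k(1)$ unknowns.

The left hand side of (4.2) runs over all skew-Hermitian $d\times d$ matrices with entries in $A_n^{\mathfrak S}$. This gives $d^22^n/12+O_k(2^{n/2})$ conditions. Equation (4.3) gives at most $d^2$ more.

The last two assertions follow from 1.6.1. $\square$

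The family (1.5) cannot be omitted in any positive degree. Indeed, (4.2) involves only paths ending at the vertex $1$, whereas (4.3) also involves paths ending at $2$.

**5.2. Corollary.** *There are no further motivic relations linking different weights. For finitely many weights with $\dim S_k\ge3$, the intersection of the groups $U$ acts transitively on the product of the sets $Z_n$.*

**Proof.** In 3.1, choose $\mathfrak s$ for all these weights at once. Forms of different weights have nonisomorphic projective representations, so the argument is unchanged.

The elements used above in weight $k$ are generated by components of nontrivial type for the factors of $\mathfrak s$ of weight $k$. These factors act trivially on the modules $N$ of the other weights. Hence so do those elements. $\square$

**5.3. Corollary.** *Let $\mathcal C$ be the Tannakian category, with complex coefficients, generated by the $N_n$ and the mixed Tate motives. Let $f\ne g$ be normalized eigenforms in $S_k$, with $\dim S_k\ge3$. Then*
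$$
\dim\mathrm{Ext}^1_{\mathcal C}\big(\mathbf 1,\,M_f\otimes M_g(j)\big)=\begin{cases}1,&j=k,\\0,&j\ne k.\end{cases}
$$

**Proof.** Let $\mathfrak n$ be the Lie algebra of the unipotent radical of the Tannaka group of $\mathcal C$. The dimension in question is the multiplicity of $M_f\otimes M_g(j)$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$.

The part of $\mathfrak n$ of $\mathfrak s$-type $\mathrm{Hom}(M_f,M_g)$ comes from $\mathfrak u$ and acts faithfully on $N$. By 2.2 and 4.2(i), its component of weight $-2n$, for $n\ge1$, is
$$M_f\otimes M_g(k-1+n)\otimes Q_n(f,g).$$
For $n\ge2$, this component consists of commutators, by the proof of 4.2(i).

For $n=1$, the space $Q_1(f,g)$ is a line. This component meets $[\mathfrak n,\mathfrak n]$ trivially, because commutators kill $N_1$. $\square$

**5.4. Concluding remarks.** Beilinson's conjecture predicts two independent extensions for each $j\ge2k-1$. Brown expects to find them in the relative completion of the modular group [Br2]. By 5.3, they do not occur in the motives considered here.

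The obstacle to treating two cusp forms is already visible in length two. There the Galois action involves Abel–Jacobi classes of diagonal cycles for triples of eigenforms. These classes have weight $-1$, and the two operators $\delta$ and $\nu$ used in §3 do not detect them.

## References

[AL] A. O. L. Atkin, W. Li. *Twists of newforms and pseudo-eigenvalues of W-operators.* Invent. Math. 48 (1978), 221–243.

[AS] A. Ash, G. Stevens. *Modular forms in characteristic ℓ and special values of their L-functions.* Duke Math. J. 53 (1986), 849–868.

[BC] F. Brunault, M. Chida. *Regulators for Rankin–Selberg products of modular forms.* arXiv:1503.04626.

[Be] A. Beilinson. *Higher regulators and values of L-functions.* J. Soviet Math. 30 (1985), 2036–2070.

[Br1] F. Brown. *Mixed Tate motives over Z.* Ann. of Math. 175 (2012), 949–976.

[Br2] F. Brown. *Multiple modular values and the relative completion of the fundamental group of $M_{1,1}$.* arXiv:1407.5167.

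[CKS] E. Cattani, A. Kaplan, W. Schmid. *Degeneration of Hodge structures.* Ann. of Math. 123 (1986), 457–535.

[DG] P. Deligne, A. Goncharov. *Groupes fondamentaux motiviques de Tate mixte.* Ann. Sci. ENS 38 (2005), 1–56.

[DR] P. Deligne, M. Rapoport. *Les schémas de modules de courbes elliptiques.* Lecture Notes in Math. 349 (1973), 143–316.

[Fl] M. Flach. *A finiteness theorem for the symmetric square of an elliptic curve.* Invent. Math. 109 (1992), 307–327.

[Go] A. Goncharov. *Hodge correlators.* J. reine angew. Math. 748 (2019), 1–138.

[Ha] R. Hain. *Hecke actions on loops and periods of iterated Shimura integrals.* arXiv:2303.00143.

[Hab] K. Haberland. *Perioden von Modulformen einer Variabler und Gruppencohomologie, I.* Math. Nachr. 112 (1983), 245–282.

[HM] G. Hochschild, G. D. Mostow. *Pro-affine algebraic groups.* Amer. J. Math. 91 (1969), 1127–1140.

[HMS] A. Huber, S. Müller-Stach. *Periods and Nori motives.* Springer, 2017.

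[IM] F. Ivorra, S. Morel. *The four operations on perverse motives.* J. Eur. Math. Soc. 26 (2024).

[Ja] E. Jacobsen. *Malcev completions, Hodge theory, and motives.* arXiv:2205.13073.

[KLZ] G. Kings, D. Loeffler, S. Zerbes. *Rankin–Eisenstein classes for modular forms.* arXiv:1501.03289.

[Ma1] Yu. Manin. *Periods of parabolic forms and p-adic Hecke series.* Math. USSR Sbornik 21 (1973), 371–393.

[Ma2] Yu. Manin. *Iterated integrals of modular forms and noncommutative modular symbols.* arXiv:math/0502576.

[Ma3] Yu. Manin. *Iterated Shimura integrals.* arXiv:math/0507438.

[OA] OpenAI. *The Deligne–Drinfeld conjecture.* Preprint, September 2026.

[Ri] K. Ribet. *Galois representations attached to eigenforms with Nebentypus.* Lecture Notes in Math. 601 (1977), 17–51.

[Sa] T. Saito. *Modular forms and p-adic Hodge theory.* Invent. Math. 129 (1997), 607–620.

[Se] J.-P. Serre. *Valeurs propres des opérateurs de Hecke modulo ℓ.* Astérisque 24–25 (1975), 109–117.

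[Sh] F. Shahidi. *On certain L-functions.* Amer. J. Math. 103 (1981), 297–355.

[SZ] J. Steenbrink, S. Zucker. *Variation of mixed Hodge structure, I.* Invent. Math. 80 (1985), 489–542.

[Te] L. Terenzi. *Tensor structure on perverse Nori motives.* arXiv:2401.13547.

[Tu] S. Tubach. *On the Nori and Hodge realisations of Voevodsky motives.* arXiv:2309.11999.

[Wi] T. Willwacher. *The Deligne–Drinfeld conjecture after OpenAI.* arXiv:2610.15592.
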